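\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\nd}{\noindent}
\newcommand{\ms}{\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Higher Albanese motives]{Non-existence of higher Albanese motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
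We study Albanese and Picard $n$-motives over a perfect field. The Picard
$n$-motive always exists; the Albanese $n$-motive exists exactly when the
Picard $n$-motive is compact, and the two are then dual. For every
$n\geq 2$ and every perfect field, we find a smooth projective scheme with no
Albanese $n$-motive over $\Z[1/p]$. The same holds with rational
coefficients unless the field is algebraic over a finite field. In that case
a rational example would contradict the conjectures of Tate and Beilinson.
This extends a theorem of Ayoub and Barbieri-Viale over the complex numbers
and answers, for these coefficients, a question of Totaro.
\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

Fix a perfect field $k$. The Albanese variety of a smooth projective variety
is universal for morphisms to abelian varieties, and its dual is the Picard
variety. N. Ramachandran \cite{Ra} and L. Barbieri-Viale and V. Srinivas
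\cite{BS} carried this pair over to open and singular varieties by means of
P. Deligne's 1-motives. The universal property was later put in a general
form by Barbieri-Viale and B. Kahn \cite{BK} and by J. Ayoub and
Barbieri-Viale \cite{AB}: with rational coefficients, every effective motive
has a universal morphism to a motive built out of curves.

One would like to go on, with surfaces, threefolds, and so on in place of
curves. Call a motive built out of varieties of dimension at most $n$ an
\emph{$n$-motive}, and call the target of a universal morphism from $M(X)$ to
$n$-motives the \emph{Albanese $n$-motive} of $X$. Ayoub and Barbieri-Viale
\cite{AB} showed that for $n\geq2$ it need not exist over $\mathbb C$ with
rational coefficients. B. Totaro (\cite{To} \S 7) observed that it is unclear
how to extend their argument even to other algebraically closed fields of
characteristic zero. For the non-effective version of the problem, he asked
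what happens over other fields and with other coefficients.

Our main result is the following. Here $p$ is the exponential characteristic
of $k$ and $R$ is the ring of coefficients.

\begin{theorem}\label{main}
Let $n\geq 2$. Assume that either

{\rm (a)} $R=\Z[1/p]$ and $k$ is any perfect field, or

{\rm (b)} $R=\Q$ and $k$ is perfect and not algebraic over a finite field.

\nd Then there is a smooth projective $k$-scheme of dimension $n+1$ which has
no Albanese $n$-motive and whose Picard $n$-motive is not compact. The
inclusion of $n$-motives in effective motives has no left adjoint, and neither
does the inclusion of Totaro's category $D_0(k;R)$ in $DM(k;R)$.
\end{theorem}

The restriction in (b) should be necessary. Over a finite field, the
conjectures of Tate and Beilinson imply that all the rational Albanese
$n$-motives exist (Proposition \ref{finite}).

The proof uses M. Bondarko's weight structures to turn an Albanese $n$-motive
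of $X$ into a single correspondence which produces every cycle of codimension
$n$ on $\bar X$ from zero-cycles. The group of these cycles modulo algebraic
equivalence is then finitely generated (Theorem \ref{fg}). The idea that
Griffiths groups obstruct finiteness in Voevodsky's category is due to Ayoub
\cite{Ay}; weights make it work over any field.

It remains to find threefolds with large Griffiths groups over $\bar\Q$, over
$\bar\F_p$, and over the algebraic closure of $\F_p(t)$. For $\bar\Q$ we quote
C. Schoen \cite{S1}. The other two are constructed here, for every $p$
(Theorems \ref{tors} and \ref{rank}). Over $\bar\F_p$, Schoen \cite{S2} found
examples for certain $p$, and he obtained general results \cite{S3} under the
Tate conjecture for surfaces; see \cite{SS} for recent work. We borrow his
method of combining a forced Frobenius eigenvalue with the Chebotarev theorem.
We apply it to a family of curves, so that Tate's theorem on abelian varieties
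is all that is needed. The linear algebra which forces the eigenvalue appears
in D. Ulmer's work \cite{Ul}. Over $\F_p(t)$ we use a Kummer tower dominated by
supersingular curves, as Tate and Shafarevich \cite{TS} and Ulmer \cite{Ul} did
to produce large Mordell--Weil ranks.

The theorem is a negative one, and it falls short of what one would most like
to know. It gives no substitute for 1-motives in dimension two. It also leaves
open the rational case over finite fields, which is the one case where a
positive answer is expected.

\subsection{Notations}
These are fixed throughout.\ms

{\small
$\bar k$ is an algebraic closure of $k$, and $\bar X=X\times_k\bar k$.

$N^j(X)$ := the quotient of $CH^j(\bar X)$ by algebraic equivalence. It does
not change under an extension of algebraically closed fields.

$DM=DM(k;R)$ := Voevodsky's category of motives, with arbitrary direct sums.
The ring $R$ is $\Z[1/p]$ or $\Q$.

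$DM^{\rm eff}$ := the full subcategory of effective motives.

A subcategory is localizing if it is triangulated and closed under direct sums.

$M^\vee$ := the dual of a dualizable motive $M$.

From \S\ref{sec3} on, $\F$ is an algebraic closure of $\F_p$. Frobenius
elements are geometric, and the cohomology of a variety over a finite field
means that of its base change to $\F$.}

\section{Albanese and Picard $n$-motives}

\subsection{Definitions}
We use the following standard facts (\cite{Vo}; see also \cite{To}). Let $X$
and $Y$ be smooth and projective, with $Y$ of pure dimension $d$. The motive
$M(Y)$ is compact, with dual $M(Y)(-d)[-2d]$, and
\begin{equation}\label{homs}
\Hom\big(M(X)(a)[2a],M(Y)(b)[2b+i]\big)=CH^{d+b-a}(X\times Y,-i)\otimes R .
\end{equation}
This group is zero for $i>0$. For $i=0$, composition is the usual composition
of correspondences.

Let $DM_{\leq n}$ be the localizing subcategory generated by the $M(Y)$ with
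$Y$ smooth and projective of dimension at most $n$; its objects are the
$n$-motives.\footnote{Allowing all smooth $Y$ of dimension at most $n$ gives
the same category, by the alteration theorems of de Jong and Gabber
\cite{B2}.} Let $D_n$ be the localizing subcategory generated by the $M(Y)(a)$
with $Y$ smooth and projective, $a\in\Z$, and $\dim Y+a\leq n$. Thus $D_n$ is
a Tate twist of Totaro's category $D_0$. By \cite{Ne}, the compact objects of
either category form the thick subcategory spanned by the given generators,
and the inclusion of $DM_{\leq n}$ in $DM$ has a right adjoint $\omega_n$.

Put $M^*:=M^\vee(n)[2n]$. If $Y$ has pure dimension $d\leq n$, then $M(Y)^*$ is
a summand of $M(Y\times\PP^{n-d})$. So $M\mapsto M^*$ is a duality on compact
$n$-motives. For $n=1$ it is Cartier duality, up to a shift.

\begin{definition}
Let $X$ be smooth and projective. The \emph{Picard $n$-motive} of $X$ is
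$Pic_n(X):=\omega_n(M(X)^*)$. An \emph{Albanese $n$-motive} of $X$ is an
$n$-motive $Alb_n(X)$ with a morphism $M(X)\to Alb_n(X)$ such that
$$\Hom(Alb_n(X),N)\to\Hom(M(X),N)$$
is bijective for all $n$-motives $N$.
\end{definition}

\subsection{A duality theorem}

\begin{proposition}\label{dual}
The motive $Alb_n(X)$ exists if and only if $Pic_n(X)$ is compact. In that
case $Alb_n(X)\cong Pic_n(X)^*$.
\end{proposition}

\nd {\bf Proof.} Write $M=M(X)$. Suppose that $A=Alb_n(X)$ exists. The functor
$\Hom(A,-)$ on $DM_{\leq n}$ commutes with direct sums, so $A$ is compact. For
a compact $n$-motive $N$, one has
$$\Hom(N,A^*)=\Hom(A,N^*)=\Hom(M,N^*)=\Hom(N,M^*).$$
Since such $N$ generate $DM_{\leq n}$, the morphism $A^*\to Pic_n(X)$ is an
isomorphism.

Conversely, let $P=Pic_n(X)$ be compact. By the same computation, the dual
$M\to P^*$ of $P\to M^*$ induces a bijection on $\Hom(-,N)$ for compact
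$n$-motives $N$. As $M$ and $P^*$ are compact, it does so for all
$n$-motives.\qed

\section{A finiteness theorem}

\begin{theorem}\label{fg}
Let $\mathcal D$ be either $DM_{\leq n}$ or $D_n$, and let $X$ be smooth and
projective. If there is a universal morphism from $M(X)$ to $\mathcal D$, then
$N^n(X)\otimes R$ is a finitely generated $R$-module.
\end{theorem}

\nd {\bf Proof.} Let $\cC$ consist of the finite direct sums of motives
$M(Y)(a)[2a]$, where $Y$ is smooth, projective and connected and
$\dim Y+a\leq n$; if $\mathcal D=DM_{\leq n}$, we require $a=0$. The category
$\mathcal D^c$ of compact objects is the thick subcategory generated by $\cC$.
By (\ref{homs}), $\Hom(\cC,\cC[i])=0$ for $i>0$.

A theorem of Bondarko (\cite{B1}, 4.3.2 and 5.2.2) therefore provides a bounded
weight structure on $\mathcal D^c$. Explicitly, let $W_{\leq j}$ (resp.
$W_{\geq j}$) be the closure under extensions and summands of the $\cC[i]$ with
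$i\leq j$ (resp. $i\geq j$). Then

(i) $A\in W_{\leq j}$ if and only if $\Hom(A,W_{\geq j+1})=0$;

(ii) each $A$ lies in a triangle $A'\to A\to A''\to A'[1]$ with
$A'\in W_{\leq -1}$ and $A''\in W_{\geq 0}$;

(iii) the objects of $W_{\leq0}\cap W_{\geq0}$ are summands of objects of $\cC$.

Let $M(X)\to A$ be the universal morphism. As before, $A$ is compact. For
$N\in\cC$ and $i>0$, we have $\Hom(A,N[i])=\Hom(M(X),N[i])=0$. Hence
$A\in W_{\leq 0}$. In the triangle (ii), the object $A''$ is an extension of
$A'[1]$ by $A$, so it lies in $W_{\leq0}\cap W_{\geq 0}$. Since
$\Hom(A',\cC)=0$, every morphism from $A$ to an object of $\cC$ factors through
$A''$. By (iii), we obtain a morphism
$$u:M(X)\to\bigoplus_{i=1}^r M(Y_i)(a_i)[2a_i],\qquad \dim Y_i+a_i\leq n,$$
through which every morphism from $M(X)$ to a summand of an object of $\cC$
factors.

For a finite extension $k'$ of $k$, the motive $M({\rm Spec}\,k')(n)[2n]$ is a
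summand of $M(\PP^n_{k'})$. By (\ref{homs}), the correspondence $u$ thus
induces a surjection
$$\bigoplus_i CH^{n-a_i}(Y_{i}\times_k k')\otimes R\to CH^n(X\times_k k')\otimes R .$$
Passing to the limit over $k'$, we find that $N^n(X)\otimes R$ is a quotient of
$\bigoplus_iN^{n-a_i}(Y_i)\otimes R$. Now $n-a_i\geq\dim Y_i$. So
$N^{n-a_i}(Y_i)$ is either zero or free on the connected components of
$\bar Y_i$.\qed

\section{Curves with a supersingular factor}\label{sec3}

The aim of this section is the

\begin{theorem}\label{tors}
For every prime $p$, there is a smooth projective threefold $X$ over a finite
field of characteristic $p$ such that $N^2(X)\otimes\Z[1/p]$ is not finitely
generated over $\Z[1/p]$.
\end{theorem}

The threefold is $S\times E$, with $E$ a supersingular elliptic curve and $S$ a
fibred surface. Infinitely many fibres of $S$ map onto $E$, and these maps
provide the cycles.

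\subsection{The surface}
Put $q=p^3$ and $m=q+1$. Then $m\geq9$, and the Frobenius of $\F_q$ acts on
$\mu_m(\F)$ by inversion. Choose an odd integer $d\geq q^2+2$ with
$d+1\not\equiv0 \pmod m$, and an irreducible $g_1\in\F_q[x]$ of degree
$d-q^2+1\geq3$. Set
$$g(x)=(x^{q^2-1}-1)\,g_1(x),\qquad h(t)=\frac{t^{q^2}-t}{t-1},\qquad
f=g(x)\,h(t)\,(x-t).$$
The polynomials $g$ and $h$ are squarefree. Let $U\subset\mathbb A^2$ be the
locus $f\neq0$. Its only $\F_{q^2}$-point is $(0,1)$.

Let $S^\circ\to U$ be the $\mu_m$-torsor $y^m=f$. Let $S$ be the minimal
resolution of the normalization of $\PP^1\times\PP^1$ in $S^\circ$. The group
scheme $\mu_m$ acts on $S$. The morphism $t:S\to\PP^1$ is smooth, with
geometrically connected fibres $\Gamma_t$, over the affine curve
$$T:=\{t\in\mathbb A^1\mid g(t)h(t)\neq0\}.$$
Write $S_T$ for the inverse image of $T$.

Fix a faithful character $\chi:\mu_m(\F)\to\bar\Q^*$ and a $p$-adic valuation
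$v$ of $\bar\Q$. For the moment, let $\bar\Q\to\Ql$ be any embedding with
$\ell\neq p$. A superscript $\natural$ denotes the sum of the eigenspaces of
$\chi$ and $\chi^{-1}$. Frobenius interchanges the two, so it preserves their
sum.

\begin{lemma}\label{unit}
There is an algebraic integer $\alpha$, independent of $\ell$ and of the
embedding, which satisfies $v(\alpha)=0$ and is an eigenvalue of the Frobenius
of $\F_q$ on $H^2(S,\Ql)^\natural$.
\end{lemma}

\nd {\bf Proof.} The complement of $U$ in $\PP^1\times\PP^1$ consists of the
diagonal and of fibres of the two projections. Along these curves, $f$ has
order $1$, $-(d+1)$ or $-q^2$. Blowing up the triple points gives a divisor
with normal crossings. Along the new components, $f$ has order $3$ or
$-(d+1)-q^2+1$. None of these five integers is divisible by $m$.

The Kummer sheaf defined by $f$ and $\chi$ thus has nontrivial monodromy along
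every boundary component. Consequently
$H^i_c(S^\circ)_\chi\to H^i(S^\circ)_\chi$ is an isomorphism for all $i$. As
$S^\circ$ is affine, these groups vanish for $i\neq2$. Moreover,
$H^2_c(S^\circ)_\chi$ injects into $H^2(S)_\chi$.

By the trace formula, the eigenvalues of the Frobenius of $\F_{q^2}$ on
$H^2_c(S^\circ)_\chi$ are determined by character sums, and so do not depend on
the embedding. They are algebraic integers. Their sum is a root of unity,
because $U(\F_{q^2})$ is a single point. One of them, say $\alpha^2$, is
therefore a unit at $v$. Since the Frobenius of $\F_q$ interchanges the two
eigenspaces, both $\alpha$ and $-\alpha$ are among its eigenvalues on
$H^2(S)^\natural$.\qed\ms

Let $E$ be the base change to $\F_q$ of an elliptic curve over $\F_p$ whose
Frobenius has trace zero. The eigenvalues on $H^1(E)$ are $\pm\delta$, with
$\delta^2=-q$. Put
$$\gamma:=\delta/\alpha .$$
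As $\alpha$ is a Weil number, $\gamma$ is a unit outside $p$. Also
$v(\gamma)>0$, so $\gamma$ is not a root of unity. By the theorem of Siegel and
Mahler on the unit equation, $\gamma^s-1$ is a unit outside $2p$ for only
finitely many $s$. We may therefore choose a prime $\ell\nmid2p$ and an
embedding $\bar\Q\to\Ql$ for which an odd power of $\gamma$ reduces to $1$.
Raising that power to powers of $\ell$, we see that
\begin{equation}\label{close}
\text{odd powers of $\gamma$ come arbitrarily close to $1$ in $\Ql$.}
\end{equation}
From now on, cohomology has coefficients in a finite extension $L$ of $\Q_\ell$
containing $\alpha$, $\delta$ and the values of $\chi$. Let $O$ be its ring of
integers and $\lambda$ the maximal ideal. Fix an eigenvector
$\beta\in H^2(S)^\natural$ for $\alpha$.

\subsection{An extension of sheaves}
Let $V=V_\chi\oplus V_{\chi^{-1}}$ be the lisse sheaf on $T$ with stalks
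$H^1(\Gamma_t)^\natural$.

\begin{lemma}\label{irr}
The sheaves $V_\chi$ and $V_{\chi^{-1}}$ on $T_\F$ are irreducible of rank $d$,
and $V$ is an irreducible representation of $\pi_1(T)$. The groups
$H^1(S)^\natural$ and $H^3(S)^\natural$ vanish.
\end{lemma}

\nd {\bf Proof.} The Kummer sheaf of $g(x)(x-t)$ is ramified at $d+2$ points of
the projective $x$-line, so $V_\chi$ has rank $d$. Up to a twist by the Kummer
sheaf of $h(t)$, it is the middle convolution of the Kummer sheaf of $g$ with a
nontrivial tame character. This is irreducible by Katz (\cite{K2}, 2.8.5 and
3.3.3).

Since $g(0)\neq0$ and $h$ has a simple zero at $0$, inertia at $t=0$ acts on
$V_\chi$ and $V_{\chi^{-1}}$ by mutually inverse characters of order $m$. So the
two sheaves are not isomorphic. Elements of $\pi_1(T)$ of odd degree
interchange them, whence $V$ is irreducible. Finally, $H^1(S)^\natural$ injects
into $H^1(S_T)^\natural=H^0(T_\F,V)=0$, and $H^3(S)^\natural$ is its
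dual.\qed\ms

The Gysin sequence now gives an exact sequence of lisse sheaves on $T$ with
stalks
\begin{equation}\label{gysin}
0\to H^2(S)^\natural\to H^2(S-\Gamma_t)^\natural\to V_t(-1)\to0 .
\end{equation}
Push it out along the linear form ``cup product with $\beta$''. Then tensor
with $\Lambda(2)$, where $\Lambda\subset H^1(E)$ is the eigenline of $\delta$.
The result is an exact sequence
\begin{equation}\label{ext}
0\to L\to\cE\to\cM\to0,\qquad \cM=V\otimes\Lambda(1).
\end{equation}
The first term is geometrically constant, and the Frobenius of $\F_q$ acts on
it by $(q^2/\alpha)\,\delta\, q^{-2}=\gamma$.

\begin{lemma}\label{nonsplit}
The sequence {\rm (\ref{ext})} does not split on $T_\F$.
\end{lemma}

\nd {\bf Proof.} Embed $S_T$ in $S\times T$ as the graph of $t$. By duality, a
splitting would lift $\beta$ to a global section of the sheaf on $T_\F$ with
stalks $H^2(S,\Gamma_t)^\natural$. Since $T_\F$ is an affine curve, the Leray
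spectral sequence shows that this section comes from
$H^2(S\times T,S_T)^\natural$. By Lemma \ref{irr}, one has
$H^2(S\times T)^\natural=H^2(S)^\natural$, and the image of our class there is
$\beta$. Hence $\beta$ vanishes on $S_T$, and is a combination of classes of
curves. This forces $\alpha/q$ to be a root of unity, contrary to
$v(\alpha)=0$.\qed

\subsection{Frobenius elements}
Let $G$ be the image of $\pi_1(T)$ in ${\rm Aut}(\cE)\times\Z/2$, the second
coordinate being the parity of the degree. For $\sigma\in G$, let
$\gamma(\sigma)$ be the scalar by which $\sigma$ acts on $L\subset\cE$. Take any
$G$-stable lattice $\cE_0\subset\cE$, with image $\cM_0$ in $\cM$, and choose the
basis of $L$ so that $\cE_0\cap L=O$.

Suppose that $\gamma(\sigma)\neq1$ and that $w\in\cM_0$ is fixed by $\sigma$.
Choose a lift $\tilde w\in\cE_0$ and put
$$a(\sigma,w):=\frac{\sigma\tilde w-\tilde w}{\gamma(\sigma)-1}\in L/O .$$
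This is the difference between $\tilde w$ and the unique lift of $w$ to $\cE$
which is fixed by $\sigma$. It does not depend on $\tilde w$. Let $\Phi_t\in G$
denote a Frobenius element at the closed point $t$ of $T$.

\begin{lemma}\label{forced}
Every element of $G$ of odd parity fixes a nonzero vector of $\cM$.
\end{lemma}

\nd {\bf Proof.} The condition is closed, so by the Chebotarev theorem it
suffices to treat $\Phi=\Phi_t$, with $t$ of odd degree $s$. The cup product
makes $V_\chi$ and $V_{\chi^{-1}}$ into dual Lagrangian subspaces of $V_t$. The
map $\Phi$ interchanges them and multiplies the pairing by $q^s$.

The alternating form $\langle\Phi x,y\rangle-\langle\Phi y,x\rangle$ on
$V_\chi$ has a nonzero vector $x$ in its kernel, since $d$ is odd. For all
$y\in V_\chi$, we then have
$$\langle\Phi x,y\rangle=-\langle x,\Phi y\rangle=-q^s\langle\Phi^{-1}x,y\rangle .$$
Therefore $\Phi^2x=-q^sx=\delta^{2s}x$. On the plane spanned by $x$ and
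$\Phi x$, the eigenvalues of $\Phi$ are $\pm\delta^s$. So
$-\delta^s\cdot\delta^s\cdot q^{-s}=1$ is an eigenvalue of $\Phi$ on
$\cM$.\qed

\begin{proposition}\label{unb}
As $t$ runs over the closed points of $T$, and $w$ over the vectors of $\cM_0$
fixed by $\Phi_t$, the elements $a(\Phi_t,w)$ have unbounded order.
\end{proposition}

\nd {\bf Proof.} Let $N\subset G$ be the normal subgroup of even elements which
act trivially on $L$ and on $\cM$. We view it as a subgroup of
$\Hom(\cM_0,O)$.

We claim that $N\neq0$. Otherwise the geometric monodromy group of $\cE$ would
map isomorphically onto that of $V$. The latter is an $\ell$-adic Lie group
with semisimple Lie algebra, since $V$ is a summand of the cohomology of a
smooth projective family (\cite{D2}, 1.3.9 and 3.4.1). By Weyl's theorem, $\cE$
would be geometrically semisimple, which contradicts Lemma \ref{nonsplit}.

The common kernel in $\cM$ of the elements of $N$ is a proper $G$-stable
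subspace, so it is zero by Lemma \ref{irr}. By compactness, there is an integer
$c$ with the following property: for each $w\in\cM_0-\lambda\cM_0$, some
$\nu\in N$ has $\nu(w)\notin\lambda^c$.

Fix $r>0$. Let $G_r$ be the set of odd $\sigma\in G$ with
$\gamma(\sigma)\equiv1\pmod{\lambda^r}$. It is open, and it is nonempty by
(\ref{close}). Choose $\sigma_0\in G_r$ whose fixed space in $\cM$ has the least
possible dimension. By Lemma \ref{forced}, it fixes some
$w_0\in\cM_0-\lambda\cM_0$. Replacing $\sigma_0$ by $\nu\sigma_0$, with
$\nu\in N$, does not change the action on $L$ or $\cM$, and it adds $\nu(w_0)$
to $\sigma_0\tilde w_0-\tilde w_0$. So we may assume that
$\sigma_0\tilde w_0-\tilde w_0\notin\lambda^c$.

By the choice of $\sigma_0$, the rank of $\sigma-1$ on $\cM$ is constant for
$\sigma$ near $\sigma_0$. Its kernel therefore varies continuously. Hence every
$\sigma$ close enough to $\sigma_0$ fixes a vector $w\in\cM_0$ close to $w_0$,
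and satisfies $\sigma\tilde w-\tilde w\notin\lambda^c$. The Chebotarev theorem
lets us take $\sigma=\Phi_t$. Then $a(\Phi_t,w)$ is not killed by
$\lambda^{r-c}$.\qed

\subsection{The cycles}
Put $X=S\times E$. We recall the $\ell$-adic Abel--Jacobi map (\cite{Ja} \S 9).
Let $z\in CH^2(X_\F)\otimes O$ have class zero in $H^4(X,O(2))$. Its class with
supports is the residue of some $\xi\in H^3(X-|z|,O(2))$. By weights, there is
a unique $\xi'\in H^3(X-|z|,L(2))$ with the same residue which is fixed by a
power of Frobenius. One sets
$$AJ(z)=\xi-\xi'\in H^3(X,O(2))\otimes_O L/O .$$
This is an $O$-linear map, compatible with correspondences.\ms

\nd {\bf Proof of Theorem \ref{tors}.} Put $Z_t=\Gamma_t\times E$. Project onto
the summand $H^2(S-\Gamma_t)^\natural\otimes\Lambda(2)$ and push out as in
(\ref{ext}). This gives a morphism of lisse sheaves with stalks
$$\rho:H^3(X-Z_t,L(2))\to\cE_t .$$
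On $H^3(X,L(2))$ it induces a linear form $\eta$, independent of $t$, with
$\eta\circ\Phi=\gamma\eta$ for the Frobenius $\Phi$ of $\F_q$. Choose $\cE_0$
so that it contains $\rho(H^3(X-Z_t,O(2)))$. Then $\eta\circ AJ$ takes its
values in $L/O$.

First, $\eta\circ AJ$ kills algebraically trivial cycles. Indeed, let $C$ be a
smooth projective curve and $W$ a correspondence from $C$ to $X$, both defined
over a finite field. The Frobenius eigenvalues on $H^1(C,L(1))$ have valuation
at most $0$ at $v$, whereas $v(\gamma)>0$. So $\eta\circ W_*=0$ on
$H^1(C,L(1))$, and the claim follows from compatibility with correspondences.

Next, $\cM_t$ is a summand of $H^2(Z_t,L(1))$ which lies in the kernel of the
Gysin map to $H^4(X,L(2))$. Since we are comparing lattices in lisse sheaves,
there is a nonzero $b\in O$, independent of $t$, with
$$b\cM_0\subset\ker\big(H^2(Z_t,O(1))\to H^4(X,O(2))\big).$$
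Let $w\in\cM_0$ be fixed by $\Phi_t$. The Tate conjecture holds for the product
of curves $Z_t$ \cite{Ta}, and the cycle map for divisors over $\F$ has
torsion-free cokernel. So $bw$ is the class of a divisor $z$ on $Z_{t,\F}$ with
coefficients in $O$. As a cycle on $X_\F$, it has class zero.

Restrict the corresponding $\xi$ and $\xi'$ to $X-Z_t$. Then $\rho(\xi)$ is a
lift of $bw$ to $\cE_0$, and $\rho(\xi')$ is a lift fixed by a power of
$\Phi_t$. There is only one lift of the second kind, as $\gamma$ is not a root
of unity. Thus
$$\eta(AJ(z))=b\cdot a(\Phi_t,w).$$
By Proposition \ref{unb}, the image of $\eta\circ AJ$ is all of $L/O$. So $L/O$
is a subquotient of $N^2(X)\otimes O$, which therefore is not finitely
generated over $O$.\qed

\section{Kloosterman threefolds}

Let $K=\F(t)$, and let $\bar K$ be an algebraic closure of $K$. In this
section, $\ell\neq p$ is arbitrary and cohomology has coefficients in $\Ql$.

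\begin{theorem}\label{rank}
For every prime $p$, there is a smooth projective threefold $X$ over $\bar K$
such that $N^2(X)$ has infinite rank.
\end{theorem}

\subsection{The family}
Write $\wp(y)=y^p-y$. Let $\cU\subset\mathbb A^4_\F$ be the locus where
$t:=\wp(y_1)\wp(y_2)\wp(y_3)\wp(y_4)$ is invertible. The morphism
$t:\cU\to\gm$ is smooth; let $U$ be its fibre over $\bar K$. The group $\F_p^4$
acts on $\cU$ over $\gm$ by translations. Fix a nontrivial character $\psi$ of
$\F_p$. A subscript $\psi$ denotes the eigenspace of
$(\psi,\psi,\psi,\psi)$.

We recall Deligne's theorem on Kloosterman sheaves (\cite{D1}, Sommes trig.,
7.8; \cite{K1}, 4.1.1). One has $(Rt_*\Ql(2))_\psi=\cH[-3]$, where $\cH$ is lisse
of rank $4$ on $\gm$ and comes from a pure sheaf over $\F_p$. Its monodromy at
$0$ is unipotent with a single Jordan block.

Let $B\to\gm$ be a dominant morphism from a smooth connected curve. The
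pullback of $\cH$ to $B$ is semisimple by purity (\cite{D2}, 3.4.1). It still
has a single Jordan block at the places above $0$, so it is irreducible.
After shrinking $B$, the morphism $B\to\gm$ is the composite of a universal
homeomorphism and an \'etale morphism. Smooth base change then gives
\begin{equation}\label{leray}
H^4(\cU\times_{\gm}B',\Ql(2))_\psi=H^1(B',\cH)
\end{equation}
for every smooth $B$-scheme $B'$, functorially in $B'$.

\subsection{The cycles}
Let $m=p^e+1$ with $e\geq1$, and let $\chi$ be a nontrivial character of
$\mu_m(\F)$. Let $\cU_m\to\cU$ be the $\mu_m$-torsor $u^m=t$.

\begin{lemma}\label{zchi}
There is a cycle $z_\chi\in CH^2(\cU_m)\otimes\Ql$, in the eigenspace of
$\psi$ and $\chi$, whose cohomology class is nonzero.
\end{lemma}

\nd {\bf Proof.} Let $C$ be the smooth projective curve $\wp(y)=x^m$, and let
$C^\circ$ be its affine part with $x\neq0$. The eigenspace
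$H^1(C)_{\psi,\chi}$ is a line. The Frobenius eigenvalues on $H^1(C)$ are Gauss
sums of characters of order dividing $p^e+1$. By Stickelberger's theorem, $C$ is
thus supersingular. By \cite{Ta}, the space $H^1(C)^{\otimes2}(1)$ is spanned by
divisor classes, and so $H^1(C)^{\otimes 4}(2)$ is spanned by classes of
cycles on $C^4$.

Take a cycle whose class generates $H^1(C)_{\psi,\chi}^{\otimes4}(2)$. This
class remains nonzero on $(C^\circ)^4$. The formula $u=x_1x_2x_3x_4$ defines an
\'etale Galois cover $(C^\circ)^4\to\cU_m$, whose group is the kernel of the
product map $\mu_m^4\to\mu_m$. Our class is invariant under this group, so its
direct image is nonzero. Project the direct image of the cycle to the required
eigenspace.\qed

\begin{lemma}\label{nontriv}
The image of $z_\chi$ in $N^2(U)\otimes\Ql$ is nonzero.
\end{lemma}

\nd {\bf Proof.} Suppose not. Over $\bar K$, the cycle $z_\chi$ is then a linear
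combination of cycles $W_{s}-W_{s'}$, where $D$ is a smooth connected
projective curve, $W\in CH^2(U\times D)$, and $s,s'\in D(\bar K)$. Spread this
relation out over a smooth connected curve $B$ which dominates the $u$-line
$\gm$. Each $D$ becomes a smooth projective family $\pi:\mathcal D\to B$ with
two sections $s$ and $s'$.

By (\ref{leray}), the $\psi$-part of the class of $W$ lies in the middle term
of the exact sequence
$$0\to H^1(B,\cH)\to H^1(\mathcal D,\cH)\to H^0(B,R^1\pi_*\Ql\otimes\cH).$$
A nonzero element of the last group would exhibit the irreducible sheaf $\cH$
as a quotient of $(R^1\pi_*\Ql)^\vee$. By the semistable reduction theorem, an
open subgroup of each inertia group acts on the latter by operators $\sigma$
with $(\sigma-1)^2=0$. This is incompatible with a Jordan block of size $4$. So
the last group is zero, and the class of $W$ has $\psi$-part pulled back from
$B$. It is therefore killed by $s^*-s'^*$.

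We conclude that the class of $z_\chi$ in $H^1(\gm,\cH)$ dies on $B$. But the
image of $\pi_1(B)$ in $\pi_1(\gm)$ is open, so restriction is injective on
$H^1$. This contradicts Lemma \ref{zchi}.\qed\ms

\nd {\bf Proof of Theorem \ref{rank}.} The group ${\rm Aut}(\bar K/K)$ acts on
the class of $z_\chi$ in $N^2(U)\otimes\Ql$ through the Kummer character
defined by $\chi$. As $e$ and $\chi$ vary, we get infinitely many distinct
characters. By Lemma \ref{nontriv}, $N^2(U)$ has infinite rank.

By de Jong \cite{dJ}, there are a smooth projective threefold $X$ over
$\bar K$, an open subscheme $X^\circ$, and a proper surjection $X^\circ\to U$.
Restriction followed by direct image maps $N^2(X)\otimes\Q$ onto
$N^2(U)\otimes\Q$.\qed

\section{The main theorem}

\subsection{Proof of Theorem \ref{main}}
We first find a smooth projective $k$-scheme $X_0$ of dimension three for which
$N^2(X_0)\otimes R$ is not finitely generated. There are three cases.

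(1) If $k$ has characteristic zero, put $k_0=\Q$. Schoen \cite{S1} has shown
that there is a smooth projective threefold over $\bar\Q$ whose Griffiths
group has infinite rank.

(2) If $k$ has positive characteristic and $R=\Z[1/p]$, put $k_0=\F_p$ and use
Theorem \ref{tors}.

(3) If $k$ has positive characteristic and $R=\Q$, then $k$ contains the perfect
closure $k_0$ of $\F_p(t)$, and we use Theorem \ref{rank}.

In each case the threefold is defined over a finite extension of the perfect
field $k_0$. Regard it as a smooth projective $k_0$-scheme, and let $X_0$ be
its base change to $k$. One component of $\bar X_0$ is a base change of the
given threefold, so $X_0$ has the required property.

Now put $X=X_0\times\PP^{n-2}$. The group $N^2(X_0)$ is a direct summand of
$N^n(X)$. By Theorem \ref{fg}, there is no universal morphism from $M(X)$ to
$DM_{\leq n}$, and none to $D_n$. By Proposition \ref{dual}, the motive
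$Pic_n(X)$ is not compact. Twisting by $R(-n)$ gives the assertion about
$D_0$.\qed

\subsection{Rational coefficients over finite fields}
Consider the following hypothesis on a field $k$ which is algebraic over
$\F_p$.\ms

(H) \emph{For all smooth projective $X$ over $k$, rational and numerical
equivalence agree on $CH^*(X)\otimes\Q$, and $CH^*(X,i)\otimes\Q=0$ for
$i>0$.}\ms

The first half is Beilinson's conjecture. By T. Geisser \cite{Ge}, the second
half follows from the first together with the Tate conjecture.

\begin{proposition}\label{finite}
Let $k$ be algebraic over $\F_p$, and let $R=\Q$.

{\rm (i)} If {\rm (H)} holds, then the inclusion of $DM_{\leq n}$ in
$DM^{\rm eff}$ has a left adjoint for every $n$.

{\rm (ii)} If $X$ is smooth and projective and $Alb_n(X)$ exists, then
$CH^n(\bar X)\otimes\Q$ is finite-dimensional.
\end{proposition}

\nd {\bf Proof.} Under (H), Chow motives form a semisimple abelian category
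\cite{J2}. By (\ref{homs}), there are no nonzero morphisms between them of
nonzero degree. Divide the simple effective Chow motives into two classes:
those which are summands of some $M(Y)$ with $\dim Y\leq n$, and the others.
The first class generates $DM_{\leq n}$. Both classes consist of compact
objects, so the localizing subcategories which they generate are mutually
orthogonal. Together they generate $DM^{\rm eff}$, by de Jong's theorem.
Hence $DM_{\leq n}$ is a direct factor of $DM^{\rm eff}$, and the projection
is the required adjoint.

For (ii), note that the $\bar k$-points of a Jacobian are torsion. So
$CH^n(\bar X)\otimes\Q=N^n(X)\otimes\Q$, and Theorem \ref{fg} applies.\qed

\begin{corollary}
Assume the conjectures of Tate and Beilinson over finite fields, and let
$n\geq2$. The rational Albanese functor to $n$-motives exists over a perfect
field $k$ if and only if $k$ is algebraic over a finite field.
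\end{corollary}

The ``only if'' half of this corollary is unconditional.

\end{document}
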